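\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\theoremstyle{remark} \newtheorem*{rem}{Remark}

\newcommand{\Af}{\tilde{\mathfrak{A}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{Cyl^\infty}
\newcommand{\mual}{\mu_{\rm AL}}
\newcommand{\pial}{\pi_{\rm AL}}

\begin{document}
\title{Diffeomorphism invariant states on a holonomy-flux algebra as limits of vector states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dziendzikowski and Oko{\l}\'ow found nonstandard diffeomorphism invariant states on a $U(1)$ holonomy-flux algebra over $\R^D$, $D\geq3$. We give a short proof of their theorem by showing that these functionals are pointwise limits of vector states of the Ashtekar-Lewandowski representation, so that linearity, reality and positivity need no separate verification. The proof also removes a restriction on the function which labels the states.
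\end{abstract}

\section{Introduction}

The kinematics of Loop Quantum Gravity is a representation of the holonomy-flux algebra, the quantum counterpart of the Ashtekar-Corichi-Zapata algebra \cite{ACZ}. Lewandowski, Oko{\l}\'ow, Sahlmann and Thiemann \cite{LOST} proved that this algebra has only one state invariant under gauge transformations and diffeomorphisms, provided that the geometric objects involved are semianalytic and the smearing functions of the fluxes are compactly supported. This state generates the Ashtekar-Lewandowski (AL) representation.

Uniqueness depends on these assumptions. Generalizing a two-dimensional example from \cite{LOST}, Dziendzikowski and Oko{\l}\'ow \cite{DO} considered the bundle $\R^D\times U(1)$, $D\geq3$, with analytic edges, faces and diffeomorphisms, and with smearing functions which need not vanish near a puncture of a face. They showed that an invariant state is obtained if a flux across a cone is assigned a multiple of the limit of its smearing function at the vertex.

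The proof in \cite{DO} starts from values prescribed on a spanning set of the algebra. It shows that these values respect every linear relation in that set, by sorting the terms of the relation, evaluating them on a family of test functions and comparing coefficients of polynomials. Reality and positivity are then obtained from two further lemmas, by commutator calculations. We know of no other proof. The states can be viewed as shifts of the fluxes by constants, a device studied in \cite{Sah,KS,ST,SS}, but that approach too requires a check that the shift respects the relations imposed on the algebra.

The goal of this paper is a proof in which no relation has to be examined. We show that, for finitely many fluxes, the prescribed values can be approximated by their eigenvalues on a common eigenvector of modulus one in the AL representation. The prescribed functional is then a limit of states, and hence a state. The geometry of cones is reduced to a single lemma. That lemma also shows that the type of a cone is a diffeomorphism invariant, which was left undecided in \cite{DO}, and so the theorem comes out slightly stronger.

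Besides the formula for the states, we take three ideas from \cite{DO}: extending smearing functions by zero, studying curves through the vertex, and probing a cone by edges which start at its generic points. The approximation of prescribed values by eigenvalues is in the spirit of weave states \cite{ARS}. Density of vector states is familiar for $C^*$-algebras \cite{Fell}, and for the algebra of holonomies alone it is proved in \cite{Vel}. We use none of these results.

Section 2 describes the algebra, Section 3 contains the theorem and its proof, and Section 4 comments on the argument.

\section{Elementary classical and quantum observables}

The setting is that of \cite{DO}. The bundle is $\R^D\times U(1)$ with $D\geq3$. A {\em diffeomorphism} is an analytic diffeomorphism of $\R^D$, and a {\em hypersurface} is a connected embedded analytic submanifold of dimension $D-1$ without boundary.

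\subsection{Cylindrical functions and flux operators}

An {\em edge} $e$ is an oriented embedded analytic arc, and $h_e\in U(1)$ is the holonomy along it, regarded as a function of the connection. Smooth complex functions of the holonomies along the edges of a finite graph are called {\em cylindrical} and form a $*$-algebra $\Cyl$. Integration over these holonomies with the normalized Haar measure defines the diffeomorphism invariant AL functional $\mual$ on $\Cyl$ \cite{AL}.

\begin{df}\label{face}
A face is a hypersurface $S$ with compact closure and oriented normal bundle which has the following property: every edge can be cut into finitely many pieces, each of which lies in $\overline S$, or misses $S$, or meets $S$ at just one of its endpoints.
\end{df}

Let $I_{\partial S}$ be the set of isolated points of $\partial S:=\overline S\setminus S$, and let $\tilde S:=S\cup I_{\partial S}$. A smearing function $f:S\to\R$ is {\em allowable} if it extends to a continuous function $\tilde f$ on $\tilde S$ with compact support in $\tilde S$. Only such functions are considered.

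The {\em flux operator} $X_{S,f}$ is a derivation of $\Cyl$. For an edge $e$ with source $x$,
\begin{equation}\label{flux}
-iX_{S,f}h_e=
\begin{cases}
\pm f(x)\,h_e & \text{if $e\cap S=\{x\}$ and $e$ lies above $(+)$ or below $(-)$ $S$,}\\
0 & \text{if $e\cap S=\varnothing$ or $e\subset\overline S$.}
\end{cases}
\end{equation}
Reversing both the orientation of $S$ and the sign of $f$ leaves $X_{S,f}$ unchanged.

\subsection{The modified holonomy-flux algebra}

The {\em modified holonomy-flux algebra} $\Af$ of \cite{DO} is the unital $*$-algebra built from these observables by the procedure of \cite{LOST}. Its generators $\hat\Psi$, $\Psi\in\Cyl$, and $\hat X_{S,f}=\hat X_{S,f}^*$ satisfy $[\hat\Psi,\hat X_{S,f}]=i\widehat{X_{S,f}\Psi}$. We need only two standard properties of $\Af$ \cite{LOST,area}, both of which are also taken as given in \cite{DO}:
\begin{enumerate}
\item $\Af$ is spanned by the {\em monomials} $\hat\Psi\hat X_{S_1,f_1}\ldots\hat X_{S_m,f_m}$, $m\geq0$;
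\item the formulae
\[
\pial(\hat\Psi)\Phi=\Psi\Phi,\qquad \pial(\hat X_{S,f})\Phi=-iX_{S,f}\Phi
\]
define a $*$-representation of $\Af$, the AL representation, on the space $\Cyl$ with the scalar product $\langle\Phi|\Phi'\rangle=\mual(\overline\Phi\Phi')$.
\end{enumerate}

A {\em state} is a linear $*$-preserving functional $\omega$ on $\Af$ with $\omega(\hat1)=1$ and $\omega(a^*a)\geq0$ for all $a$. A diffeomorphism $\varphi$ defines an automorphism $\alpha_\varphi$ of $\Af$ by transporting graphs, oriented faces and smearing functions. A state is {\em diffeomorphism invariant} if $\omega\circ\alpha_\varphi=\omega$ for every $\varphi$.

\section{Nonstandard diffeomorphism invariant states}

\subsection{Cone-like faces}

Write points of $\R^D$ as $(y,z)\in\R^{D-1}\times\R$, and for real $d\geq1$ put
\[
K_d:=\{\,z\geq|y|^{1/d}\,\},\qquad M_d:=\{\,z=|y|^{1/d},\ y\neq0\,\}.
\]

\begin{df}
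Let $\varphi$ be a diffeomorphism. We call $M=\varphi(M_d)$ a full cone of type $d$, with vertex $v=\varphi(0)$ and solid $K=\varphi(K_d)$. Its external orientation is the one whose upper side is the complement of $K$. The sets $\varphi(M_d\cap\{z<H\})$, $H>0$, are called $d$-cones.
\end{df}

The closure $\overline M=M\cup\{v\}$ is the boundary of $K$ and is homeomorphic to $\R^{D-1}$. Since $D\geq3$, the set $M$ is connected, so it is a hypersurface. Note that
\begin{equation}\label{curve}
\text{\em every $C^1$ curve $\kappa:\,]-a,a[\,\to K$ with $\kappa(0)=v$ has $\dot\kappa(0)=0$.}
\end{equation}
Indeed, for a curve $(y(t),z(t))$ in $K_d$ the function $z$ has a minimum at $t=0$, so $\dot z(0)=0$. For small $t$ we have $|y|\leq z^d\leq z$, so $\dot y(0)=0$ as well.

\begin{lm}\label{rigid}
(i) A hypersurface $S$ which contains a nonempty open subset of a full cone $M$ is contained in $M$. (ii) If two full cones contain a common face, then they coincide and have the same vertex, solid and type.
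\end{lm}

\begin{proof}
$(i)$ Consider the interior of $S\cap M$ in $S\setminus\{v\}$. It is nonempty, as $\dim S=\dim M$. It is closed in $S\setminus\{v\}$ by the identity theorem, because in $\R^D\setminus\{v\}$ the set $M$ is closed and is locally the zero set of an analytic function. Since $\dim S\geq2$, the set $S\setminus\{v\}$ is connected, and therefore lies in $M$. Thus $S\subset K$, and \eqref{curve} shows that $v\notin S$.

$(ii)$ The common face is open in both cones, so by $(i)$ they are the same set $M=\varphi(M_d)$. The vertex is the only point of $\overline M\setminus M$. The solid is the closure of one of the two components of $\R^D\setminus\overline M$, and \eqref{curve} decides which one: the closure of the complement of $\varphi(K_d)$ contains the curve $t\mapsto\varphi(t,0,\ldots,0)$, so it cannot be a solid with vertex $v$.

Finally, the volume of $K_d\cap\{z\leq r\}$ is proportional to $r^{1+(D-1)d}$, and for $r\leq1$ the last coordinate of a point of this set is comparable to its norm. As $\varphi$ is bi-Lipschitz near $0$, the volume of the part of $K$ within a small distance $r$ of $v$ lies between two positive multiples of $r^{1+(D-1)d}$. Hence $K$ and $v$ determine $d$.
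\end{proof}

\begin{lm}\label{ext}
Let a face $S$ lie in a full cone $M$ and let $f$ be allowable. Then the extension $f^0:\overline M\to\R$ of $\tilde f$ by zero is continuous and compactly supported.
\end{lm}

\begin{proof}
The support of $\tilde f$ is a compact subset of $\tilde S$, so it suffices to show that $\tilde S$ is open in $\overline M$. The face $S$ is open in $\overline M$. A point $x\in I_{\partial S}$ has a neighborhood $U$ in $\overline M\cong\R^{D-1}$ such that $U\setminus\{x\}$ is connected and misses $\partial S$. The part of $S$ in $U\setminus\{x\}$ is nonempty, open and closed there, hence $U\subset\tilde S$.
\end{proof}

As in \cite{DO}, we give every face contained in a full cone the external orientation, changing the sign of the smearing function if necessary. Fix an {\em arbitrary} function $\chi:[1,\infty[\,\to\R$ and put
\begin{equation}\label{lambda}
\lambda(S,f):=
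\begin{cases}
\chi(d)\,f^0(v) & \text{if $S$ lies in a full cone of type $d$ with vertex $v$,}\\
0 & \text{if $S$ lies in no full cone.}
\end{cases}
\end{equation}
By Lemma \ref{rigid}$(ii)$ both the orientation convention and this number are unambiguous.

\subsection{Approximation by eigenvalues}

The next fact is classical \cite[Ch.~VII, \S1]{Bou}; we include its proof for completeness.

\begin{lm}\label{group}
Let $G$ be a closed subgroup of $\R^N$ and $V$ the largest linear subspace contained in $G$. Every connected subset of $G$ which contains $0$ lies in $V$.
\end{lm}

\begin{proof}
The orthogonal projection onto $V^\perp$ maps $G$ to $G\cap V^\perp$, so it suffices to show that the latter group is discrete. If not, it contains a sequence $0\neq g_n\to0$ such that $g_n/|g_n|$ tends to a unit vector $u\in V^\perp$. Then $tu=\lim\,\lfloor t/|g_n|\rfloor\,g_n\in G$ for all $t\in\R$. Hence $u\in V$, a contradiction.
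\end{proof}

\begin{lm}\label{approx}
Given $(S_1,f_1),\ldots,(S_N,f_N)$ and $\epsilon>0$, there exist $T\in\Cyl$ with $|T|\equiv1$ and $p\in\R^N$ such that
\begin{equation}\label{eigen}
\pial(\hat X_{S_k,f_k})\,T=p_k\,T,\qquad k=1,\ldots,N,
\end{equation}
and $|p_k-\lambda(S_k,f_k)|<\epsilon$ for all $k$.
\end{lm}

\begin{proof}
Let $\Gamma$ be the set of those $p\in\R^N$ for which \eqref{eigen} has a solution $T\in\Cyl$ with $|T|\equiv1$. Fluxes are derivations, so multiplying solutions adds their vectors $p$, and replacing $T$ by $\overline T=1/T$ changes the sign of $p$. Thus $\Gamma$ is a group. We have to show that $\Lambda:=(\lambda(S_k,f_k))_k$ belongs to its closure $G$.

For each of the finitely many full cones $M$ which contain some $S_k$, define a continuous map $F_M:\overline M\to\R^N$ whose $k$-th component is $f^0_k$ if $S_k\subset M$ and $0$ otherwise. Denoting the type and the vertex of $M$ by $d_M$ and $v_M$, we have
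\[
\Lambda=\sum_M\chi(d_M)\,F_M(v_M).
\]
It is enough to prove that $F_M(\overline M)\subset G$. Indeed, this image is connected, and it contains $0$ because $F_M$ has compact support. By Lemma \ref{group} it then lies in the linear subspace $V\subset G$, and so does $\Lambda$.

Remove from $M$ the sets $I_{\partial S_k}\cap M$ with $S_k\subset M$ and the sets $S_k\cap M$ with $S_k\not\subset M$. The former are discrete, and the latter have empty interior in $M$ by Lemma \ref{rigid}$(i)$. All of them are locally closed, hence nowhere dense, so the remaining points are dense in $\overline M$.

Let $x$ be one of these points. Take an edge $e$ with source $x$ which is transversal to $M$ and has no other point in the solid of $M$. If $S_k\not\subset M$, then $x\notin S_k$, so by Definition \ref{face} every sufficiently short initial segment of $e$ misses $S_k$ or lies in $\overline{S_k}$. Shorten $e$ so that this holds for all such $k$. By \eqref{flux}, $T=h_e$ solves \eqref{eigen} with $p_k=f_k(x)$ if $x\in S_k$ and $p_k=0$ otherwise. By the choice of $x$ this vector $p$ is $F_M(x)$. Thus $F_M(x)\in\Gamma$ for a dense set of $x$, and by continuity $F_M(\overline M)\subset G$.
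\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
For every function $\chi:[1,\infty[\,\to\R$ the assignment
\begin{equation}\label{omega}
\omega(\hat\Psi\hat X_{S_1,f_1}\ldots\hat X_{S_m,f_m})=\mual(\Psi)\,\lambda(S_1,f_1)\ldots\lambda(S_m,f_m),\qquad m\geq0,
\end{equation}
extends by linearity to a diffeomorphism invariant state on $\Af$. This state is a pointwise limit of vector states of the AL representation.
\end{thm}

\begin{rem}
The main theorem of \cite{DO} is the case of $\chi$ constant on $]1,\infty[$. To compare the formulae, note first that a face, having compact closure, lies in a $d$-cone if and only if it lies in a full cone of type $d$. For a face $S$ in a sufficiently tall $d$-cone $C$, the value assigned to $\hat X_{S,f}$ in \cite{DO} is $\chi(d)\tilde f'(v)$, where $f'$ is an allowable function on $C$ equal to $f$ on $S$ and to $0$ on $C\setminus\tilde S$. By Lemma \ref{ext}, $f^0|_C$ is such a function. Any such function agrees with $f^0$ off the discrete set $I_{\partial S}$, so $\tilde f'(v)=f^0(v)$. If $S$ is itself a $d$-cone, this number is $\tilde f(v)$. Thus the values agree with \eqref{lambda}.
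\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: $\omega$ is a state.} Let $\nu$ stand for a finite set of pairs $(S,f)$ together with a number $\epsilon>0$. These data form a directed set, in which the finite set grows and $\epsilon$ decreases. Choose $T_\nu$ by Lemma \ref{approx}. It is a unit vector, so
\[
\omega_\nu(a):=\langle T_\nu|\pial(a)T_\nu\rangle
\]
is a state on $\Af$. Fix a monomial. As soon as $\nu$ includes its pairs $(S_j,f_j)$, Equation \eqref{eigen} and $|T_\nu|\equiv1$ give
\[
\omega_\nu(\hat\Psi\hat X_{S_1,f_1}\ldots\hat X_{S_m,f_m})=\mual(\Psi)\,p_1\ldots p_m,\qquad |p_j-\lambda(S_j,f_j)|<\epsilon,
\]
and this converges to the right-hand side of \eqref{omega}. Since monomials span $\Af$, the limit $\omega(a):=\lim_\nu\omega_\nu(a)$ exists for every $a\in\Af$. It satisfies \eqref{omega}, and a pointwise limit of states is a state.

\smallskip
{\bf Step 2: $\omega$ is invariant.} A diffeomorphism $\varphi$ permutes the full cones of each type and carries vertices to vertices and solids to solids, hence it preserves external orientations. It also carries $\tilde S$ to $\widetilde{\varphi(S)}$ and $f^0$ to $(f\circ\varphi^{-1})^0$. Therefore $\lambda(\varphi(S),f\circ\varphi^{-1})=\lambda(S,f)$. As $\mual$ is invariant too, $\omega\circ\alpha_\varphi=\omega$ on monomials, and hence on $\Af$.
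\end{proof}

\section{Summary}

We obtained the states of \cite{DO} as limits of vector states given by common eigenvectors of finitely many fluxes. The proof treats one cone and one edge at a time, since the group $\Gamma$ takes care of combining them. Although a holonomy can only be raised to integer powers, every real value of $\chi$ is reached, because a smearing function passes continuously from its value at the vertex to zero and this puts whole lines into the closure of $\Gamma$.

The defining relations of $\Af$ enter only through the spanning set and the existence of the AL representation. The theorem therefore holds for any version of the algebra with these two properties, including its image under $\pial$. By Lemma \ref{rigid}, cones of different types may be given independent weights.

The argument uses the structure group $U(1)$, for which holonomies are eigenvectors of fluxes, and it uses analyticity in Lemma \ref{rigid}. It does not settle the semianalytic case raised in \cite{DO}.

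\end{document}
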